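# Optimal Deterministic Distributed Selection for Every Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed selection, each of the $n$ nodes of a network of diameter $D$ holds a key, and the nodes must find the key of a given rank. Keys can only be compared and copied, and a message carries a constant number of them. Kuhn, Locher and Wattenhofer [SPAA 2007] proved that the randomized complexity of the problem is $\Theta(D\log_D n)$ rounds. Their deterministic algorithm takes $O(D\log_D^2 n)$ rounds. We close this gap with a deterministic algorithm that takes $O(D\log_D n)$ rounds for every $D\ge2$. On networks of logarithmic diameter, the bound drops from $O(\log^3 n/(\log\log n)^2)$ to $O(\log^2 n/\log\log n)$.

The main ingredient is a protocol that computes quantiles with rank error $n/D^{\Omega(1)}$ in $O(D)$ rounds, regardless of $n$. Merging summaries up a tree adds an error at every level. Our protocol discards most of this error and repairs the rest while the summaries keep moving.

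**Keywords:** distributed selection, median, quantile summaries, derandomization

## 1 Introduction

We determine the deterministic round complexity of distributed selection. The input is a connected network with $n$ nodes and diameter $D$, one key per node from a totally ordered universe, and a rank $k$. The output is the $k$th smallest key.

Selection is the standard example of an aggregate that a single convergecast cannot compute. The minimum, the sum and the average take $O(D)$ rounds, since a subtree can describe its contribution in one message. For the median, the usual approach works in phases. The root of a spanning tree obtains some pivots, counts the candidates between consecutive pivots, and keeps the range that contains the answer. Counting takes $O(D)$ rounds even for $D$ pivots. With random pivots, a phase thus shrinks the candidate set by a factor $D^{\Omega(1)}$ in $O(D)$ rounds, which is optimal [5].

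The difficulty for a deterministic algorithm is to find equally good pivots equally fast. Suppose that every node merges the summaries of its children and forwards $p$ keys. Each level can add a rank error of about $n/p$, so a tree of height $D$ calls for $p=\Omega(D)$ even for a rough median. Each level also waits about $p$ rounds for its input, and the phase takes $\Omega(D^2)$ rounds. The problem is most pronounced for $D=O(\log n)$, where every level can merge subtrees of equal size.

We show that a deterministic phase can nevertheless be carried out in $O(D)$ rounds, with no assumption relating $D$ and $n$.

### 1.1 Model of computation and previous work

Nodes have distinct identifiers of $O(\log n)$ bits and communicate in synchronous rounds. In one round, a node may send a message over each incident edge. A message contains $O(1)$ keys and $O(\log n)$ further bits. Keys may be copied and compared, and nothing is assumed about the size of their universe. Local computation is not charged.

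| Reference | Rounds | Comments |
|---|---|---|
| Kuhn *et al.* [5] | $\Omega(D\log_D n)$ | lower bound, also for randomized algorithms |
| Kuhn *et al.* [5] | $O(D\log_D n)$ | randomized, with high probability |
| Kuhn *et al.* [5] | $O(D\log_D^2 n)$ | deterministic |
| *This paper* | $O(D\log_D n)$ | deterministic, all $D\ge 2$ |

*Table 1. Comparison-based selection in networks with $n$ nodes and diameter $D$.*

Early work concentrated on particular topologies. For example, Frederickson [2] studied rings, meshes and complete binary trees. For general networks, the best previous bounds we know are those of Kuhn, Locher and Wattenhofer [5], shown in Table 1 (see also [4]). They construct networks on which finding the median takes $\Omega(D\log_D n)$ rounds for every *generic* algorithm, a class that includes the algorithms of our model. Their deterministic bound matches this only when $D=n^{\Omega(1)}$.

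If keys are integers from a small range, one can instead search that range, as in the protocol of Patt-Shamir [8]. The cost then grows with the size of the universe.

Repeatedly merging and thinning sorted samples goes back to Munro and Paterson [7]. Greenwald and Khanna [3] compute $\varepsilon$-approximate quantiles on aggregation trees with $O(\varepsilon^{-1}\log^2 n)$ values sent per node. Their concern is the communication per node, rather than the number of rounds.

### 1.2 Result

We prove the following (Theorem 11 gives the full statement).

**Theorem 1.** *Distributed selection in any network with $n$ nodes and diameter $D\ge2$ can be solved deterministically in $O(D\log_D n)$ rounds.*

By the lower bound of [5], this is optimal as a function of $n$ and $D$, so randomization saves at most a constant factor.

The outer loop of our algorithm is the pivot-and-count loop used in [5]. The new part is a recursive protocol, Summarize, which supplies the pivots. It rests on three ideas.

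First, most of the error made in thinning a summary is harmless. To obtain good pivots we only have to hit the *heavy* intervals, those containing many keys of the subtree. A few quantiles hit all of them, so only the error near these quantiles matters. We record that error in a small correction multiset, which follows the summary in a second pass. The second pass is corrected by a third, and so on.

Second, locating the quantiles and forming the corrections both require more accurate information from below. Fetching it directly would slow the protocol down at every level of the recursion. We therefore construct a family of protocols in which a slightly slower member sends far fewer messages. At little cost, slow and accurate instances can trail just behind a fast one and supply what it needs.

Third, the required accuracy increases as the recursion descends, and eventually a summary would take longer to transmit than to travel. Before this happens, we split an accurate instance into many less accurate ones. All instances are interleaved using the random delays of Leighton, Maggs and Rao [6]. Our communication pattern is independent of the input, so good delays can be fixed in advance.

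## 2 Preliminaries

In $O(D)$ rounds, the nodes elect a root and construct a breadth-first search tree [9, 10]. Its height $h$ satisfies $D/2\le h\le D$. A node at depth $d$ has *level* $h-d$, and all nodes learn $h$ and their level. Every node above level $0$ simulates a private path down to level $0$ and places its key at the end of that path. We may thus assume that all input resides at level $0$.

A *band of length $L$* is the forest formed by $L+1$ consecutive levels, renumbered $0,\dots,L$. In a problem on a band, each node $w$ of level $0$ holds a multiset $\mu_w$ of keys. For any node $v$, let $\mu_v$ be the sum of these multisets over its descendants of level $0$.

For a multiset $X$, we write $|X|$ for its size and $X(I)$ for the number of its elements in $I$, both with multiplicity. Its restriction to $I$ is $X|_I$, and its set of distinct keys is $\operatorname{supp}X$. A multiset is transmitted as a list of keys with multiplicities. An *interval* is any convex subset of the universe. A finite set $P$ of keys cuts the rest of the universe into $|P|+1$ open intervals, the *cells* of $P$.

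A multiset $Y$ is an *$\varepsilon$-summary* of $X$ if $|Y|=|X|$, $\operatorname{supp}Y\subseteq\operatorname{supp}X$, and
$$|X(I)-Y(I)|\le\varepsilon|X|\qquad\text{for every interval } I.$$
We use three immediate consequences throughout.

- A sum of $\varepsilon$-summaries is an $\varepsilon$-summary of the sum.
- An $\varepsilon$-summary of an $\varepsilon'$-summary of $X$ is an $(\varepsilon+\varepsilon')$-summary of $X$.
- If $Y$ is an $\varepsilon$-summary of $X$, each cell of $\operatorname{supp}Y$ contains at most $\varepsilon|X|$ elements of $X$.

**Lemma 2 (Thinning, cf. [3, 7]).** *Every multiset $X$ has an $\varepsilon$-summary $\operatorname{Thin}(X,\varepsilon)$ with at most $\lceil1/\varepsilon\rceil$ distinct keys. These keys occur in sorted $X$ at positions that depend only on $|X|$ and $\varepsilon$.*

*Proof.* Cut sorted $X$ into groups of $u=\lfloor\varepsilon|X|\rfloor+1$ elements, the last possibly smaller. Replace each element by the last element of its group. There are at most $\lceil1/\varepsilon\rceil$ groups. The count of a downward closed set decreases by an amount between $0$ and $u-1$. An interval is the difference of two nested such sets, so its count changes by at most $u-1$. ∎

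**Lemma 3 (Pipelined broadcast and convergecast [10]).** *Suppose each top node $v$ of a band of length $\ell$ holds a set $P$ of at most $p$ keys, where $p\ge1$. Then $v$ can broadcast $P$ to its descendants and learn how many elements of $\mu_v$ lie at each key and in each cell of $P$. This takes $O(\ell+p)$ rounds, and the edges of each level are used in $O(p)$ predetermined rounds.*

We call this operation a *count*. The next lemma shows how a count against a summary locates the heavy intervals.

**Lemma 4 (Marking).** *Let $0<g\le1$, let $X'$ be a $(g/2)$-summary of $X$, and let $P$ be a finite set of keys. From the counts of $X'$ at the keys and cells of $P$, one can compute a set $M\subseteq P$ of at most $6/g$ keys and a union $H$ of at most $3/g$ cells with the following property. Every interval $I$ with $X(I)>g|X|$ contains a key of $M$ or lies within a cell of $H$.*

*Proof.* Let $Z=\operatorname{supp}\operatorname{Thin}(X',g/2)$, so $|Z|\le3/g$. Since $Z$ is the support of a $g$-summary of $X$, every such $I$ contains some $z\in Z$. The position of $z$ in sorted $X'$ is known, so the counts tell us which key or cell of $P$ contains it.

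If $z\in P$, put $z$ into $M$. Otherwise, put its cell into $H$ and the at most two endpoints of that cell into $M$. An interval containing $z$ either stays within this cell or contains one of its endpoints. ∎

All our protocols have a *timetable*. This is a set of pairs (round, level) such that the edges joining a level to the one below are used only in the listed rounds. The timetable depends on the parameters of the protocol, but not on the tree or the input. The *duration* of a protocol is its number of rounds. Its *load* is the largest number of rounds listed for one level.

A *task* is a protocol on a sub-band. It may depend on the outputs of other tasks, and dependencies are acyclic. A *chain* is a sequence of tasks in which each depends on the preceding one.

**Lemma 5 (Scheduling, after [6]).** *Consider tasks on a band of length $L$ such that the loads of the tasks using any one level sum to at most $b$. Let $W\ge1$ be an integer, and suppose that $\sum(\text{duration}+W)\le T$ along every chain. Then the tasks can be combined into one protocol of load at most $b$ and duration at most $T+Lb^2/W$.*

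*Proof.* Release each task at the maximum of $\sum(\text{duration}+W)$ over the chains preceding it. Start it after a further delay, chosen independently and uniformly from $\{0,\dots,W-1\}$. This respects the dependencies, and all tasks finish by time $T$.

A *collision* is a pair of timetable entries of different tasks with the same level and the same round. Each level has at most $b^2$ pairs of entries, and each pair collides with probability at most $1/W$. Hence some choice of delays gives at most $Lb^2/W$ collisions. All nodes use the lexicographically first such choice, which they compute from the timetables alone.

Consider a round in which the busiest level is requested by $u\ge2$ tasks. Replace it by $u$ rounds, in which every level serves its requests in a fixed order. This adds $u-1\le\binom u2$ rounds, so the total increase is at most the number of collisions. ∎

## 3 Deterministic distributed selection

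This section describes Summarize$(L,\delta,\varepsilon)$. It runs on a band of length $L$ and gives each top node $v$ an $\varepsilon$-summary of $\mu_v$ with at most $3/\varepsilon$ distinct keys. The *slack* $\delta$ controls the trade-off between duration and load.

Fix a sufficiently large integer constant $r$, and put
$$\beta=4r,\qquad c=\frac1{32r},\qquad F=r^4,\qquad G=2^{r-2},\qquad J=FG,\qquad \varepsilon_0=\frac1{3072\,J^2(15F)^4}.$$
For an integer $L\ge1$, the triple $(L,\delta,\varepsilon)$ is *admissible* if
$$L^{-c}\le\delta\le1\qquad\text{and}\qquad\varepsilon_0L^{-4c}\le\varepsilon\le1.$$
For admissible triples and suitable constants $A$ and $K$, we will prove
$$
\begin{aligned}
\text{duration}&\le KL\,(s(L)+\delta), &&\text{where } s(L)=1+64r\,(1-L^{-c}),\\
\text{load}&\le b(L,\delta,\varepsilon), &&\text{where } b(L,\delta,\varepsilon)=A\,L^{1/4}\delta^{-\beta}\varepsilon^{-3}.
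\end{aligned}\tag{1}
$$
Since $s$ is bounded, the duration is $O(L)$. Doubling the slack divides the load bound by $2^\beta$.

> **Algorithm 1.** Summarize$(L,\delta,\varepsilon)$
>
> 1. If $L\le4J^2$, process the levels from the bottom up. Each node below the top sends $\operatorname{Thin}(X,\varepsilon/(2L))$ to its parent, where $X$ is its input or the sum of what it received. The result at a top node is the sum of what it received.
> 2. Otherwise, run Split if $\varepsilon\le(\delta/(15F))^4$, and run Repair if not.
> 3. Each top node replaces its result $X$ by $\operatorname{Thin}(X,\varepsilon/2)$.

Both Split and Repair cut the band into consecutive *windows*. For $q\le L$ windows, the *checkpoints* are the levels $y_j=\lfloor jL/q\rfloor$, and window $j$ is the sub-band from $y_{j-1}$ to $y_j$. Its length lies between $L/(2q)$ and $2L/q$. When describing window $j$, we write $v$ for a node of level $y_j$, and $w$ ranges over its descendants of level $y_{j-1}$. All such $v$ act in parallel.

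A *call with slack $\delta'$ and precision $\eta$* on a sub-band of length $\ell$ is an execution of Summarize$(\ell,\max\{\delta',\ell^{-c}\},\eta)$. If a multiset $X$ is distributed over the nodes $w$, then $\operatorname{Call}(X;\delta',\eta)$ denotes the output at $v$ of such a call on the current window. Let
$$\delta^-=(1-1/\beta)\,\delta .$$

The pseudocode below specifies the flow of data, and its loops are not executed sequentially. Every call, broadcast and count is a task that depends only on the tasks producing its input. The tasks are combined by Lemma 5 with $W=\lceil\delta^2L\rceil$.

**Splitting.** Split reduces a very small $\varepsilon$ to calls of precision about $\delta\sqrt\varepsilon$. A first pass finds pivots, and a second pass treats the ranges between them separately.

> **Algorithm 2.** Split
>
> Use $Q=\lceil F/\delta\rceil$ windows and let $\eta=\sqrt\varepsilon/(3Q)$. At level $0$, set $\alpha_w=\tau_w=\mu_w$. For each window:
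>
> 1. Set $\alpha_v=\operatorname{Call}(\sum_w\alpha_w;\delta^-,\eta)$.
> 2. Broadcast $P=\operatorname{supp}\alpha_v$ from $v$ to the nodes $w$. The single keys and the cells of $P$ are the *pieces*.
> 3. Set $\tau_v=\sum_{\text{pieces }C}\operatorname{Call}(\sum_w\tau_w|_C;\delta^-,\eta)$.
>
> The result at a top node $v$ is $\tau_v$.

Line 3 always makes $\lfloor6/\eta\rfloor+1$ calls, padding with empty inputs if necessary, so its timetable is fixed. Note that $Q\le2F/\delta\le2FL^c\le L$, because $L>4J^2$.

**Repairing.** Repair uses $J$ windows, grouped into $G$ *blocks* of $F$ consecutive windows. Its precisions are
$$g=\frac{\varepsilon}{12},\qquad\eta=\frac g{24F},\qquad\zeta=\frac g{64J}.$$

Each checkpoint $y_j$ with $j\ge1$ has a *reference level*
$$x_j=\begin{cases}y_j-\lceil2\delta L\rceil&\text{if this is at least }y_j/2,\\0&\text{otherwise.}\end{cases}$$
If $x_j>0$, a *reference call* with slack $2\delta$ and precision $g/2$ summarizes the original input on the sub-band from $0$ to $x_j$. If $x_j=0$, the original input serves as its own summary. In both cases, the descendants of $v$ at level $x_j$ jointly hold a $(g/2)$-summary $\mu'_v$ of $\mu_v$. They are only $O(\delta L)$ levels below $v$.

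To *probe* a set $P$, node $v$ counts $P$ against $\mu'_v$ and applies Lemma 4. This yields sets $M$ and $H$. It also tells $v$ the size $m=|\mu_v|$.

Every checkpoint node keeps multisets $\nu^1,\dots,\nu^r$, one for each of $r$ *passes*. Pass $t<r$ hands two corrections $\lambda^t$ and $\chi^t$ to pass $t+1$. The first covers the intervals that contain a key of $M$, and the second covers those inside $H$. We let $\lambda^0$ and $\chi^0$ be empty.

> **Algorithm 3.** Repair
>
> Make the reference calls. At level $0$, set $\nu^1_w=\mu_w$ and let the other $\nu^t_w$ be empty.
>
> For each window and each pass $t=1,\dots,r$:
>
> 1. Let $\sigma^t=\sum_w\nu_w^t$. If $\delta>1/2$, add $\chi^{t-1}$ to it. This multiset is distributed over the nodes $w$.
> 2. *Coarse call.* Set $\kappa^t=\operatorname{Call}(\sigma^t;\delta^-,\eta)$.
> 3. Set $\nu_v^t=\kappa^t+\lambda^{t-1}$. If $\delta\le1/2$, add $\chi^{t-1}$ to it.
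> 4. If $t<r$, probe $\operatorname{supp}\kappa^t$ to obtain $M$ and $H$. Let $\lambda^t$ contain $\lfloor\eta|\sigma^t|\rfloor$ copies of each key of $M$, and form $\chi^t$ as follows.
>    - If $\delta\le1/2$, make the *fine call* $\varphi^t=\operatorname{Call}(\sigma^t;2\delta,\zeta)$, which does not wait for line 2 or for the probe. Node $v$ sets $\chi^t=\varphi^t|_H$.
>    - If $\delta>1/2$, broadcast $H$ to the nodes $w$. They form their shares of $\chi^t=\sigma^t|_H$.
>
> At the end of each block:
>
> 5. *Closing probe.* Probe $P=\operatorname{supp}\sum_t\nu_v^t$ to obtain $M$.
> 6. If another block follows, empty all $\nu_v^t$. Then put $\mu'_v(\{x\})+\lfloor5gm/2\rfloor$ copies of each $x\in M$ into $\nu_v^1$.
> 7. If this is the last block, return the multiset obtained from $\mu'_v$ by moving the contents of each cell of $P$ to an endpoint of that cell. The counts from line 5 determine this multiset.

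**Selection.** Break ties between keys by identifiers. Initially, all keys are candidates. In each phase, run Summarize$(h,1,h^{-4c}/4)$ on the candidates, and let $P$ be the support of the result. The root counts $P$ against the candidates. If the answer belongs to $P$, the root announces it. Otherwise, it broadcasts the cell containing the answer and adjusts the target rank. Only the keys in that cell remain candidates.

## 4 Analysis

We first show that Split and Repair are correct, assuming that their calls return summaries of the requested precision. We then bound the loads and the chains, and finally carry out the induction on $L$.

**Lemma 6.** *Split gives each top node $v$ an $(\varepsilon/2)$-summary of $\mu_v$.*

*Proof.* At checkpoint $j$, the multiset $\alpha_v$ is a $(j\eta)$-summary of $\mu_v$. Put $e=4Q\eta^2=\frac43\sqrt\varepsilon\,\eta\le\eta$. We show by induction on $j$ that $\tau_v$ is a $(je)$-summary of $\mu_v$.

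Let $m=|\mu_v|$ and $\sigma=\sum_w\tau_w$. A cell of $\operatorname{supp}\alpha_v$ contains at most $Q\eta m$ elements of $\mu_v$. As $\sigma$ is a $((j-1)e)$-summary of $\mu_v$, the cell contains at most $2Q\eta m$ elements of $\sigma$.

The summary of a piece has the correct size and stays inside the piece. An interval therefore incurs an error in line 3 only from the at most two cells that it partly covers. This error is at most $2\eta\cdot2Q\eta m=em$, which completes the induction. At the top, $Qe=4\varepsilon/9\le\varepsilon/2$. ∎

**Lemma 7.** *Repair gives each top node $v$ an $(\varepsilon/2)$-summary of $\mu_v$.*

*Proof.* All multisets formed for $v$ are supported on keys of $\mu_v$. Write $m=|\mu_v|$ and $g_j=g(1+j/J)$, so that $g\le g_j\le2g$. We maintain two invariants.

- **(A)** After $i$ windows of a block, $|\nu_v^1|\le16m$ and $|\nu_v^t|\le\frac iF\,2^{5-t}m$ for $t\ge2$.
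- **(B)** At checkpoint $j$, every interval $I$ satisfies $\mu_v(I)\le g_jm+\sum_t\nu_v^t(I)$.

Both hold at level $0$. For either range of $\delta$, lines 1 and 3 give the following identity of multiplicities:
$$\nu_v^t-\sum_w\nu_w^t=\kappa^t-\sigma^t+\lambda^{t-1}+\chi^{t-1}.\tag{2}$$

*A window preserves (A).* A cell of $\operatorname{supp}\kappa^t$ contains at most $\eta|\sigma^t|$ elements of $\sigma^t$. It thus contains at most $(\eta+\zeta)|\sigma^t|\le2\eta|\sigma^t|$ elements of $\chi^t$. By Lemma 4,
$$|\lambda^t|+|\chi^t|\le\frac6g\,\eta|\sigma^t|+\frac3g\,2\eta|\sigma^t|=\frac{|\sigma^t|}{2F}.$$
Moreover, $|\sigma^t|=|\kappa^t|\le|\nu_v^t|$. By (2), we have $|\nu_v^1|=\sum_w|\nu_w^1|\le16m$, and by induction on $t$,
$$|\nu_v^{t+1}|\le\frac{i-1}F\,2^{4-t}m+\frac{2^{5-t}m}{2F}=\frac iF\,2^{4-t}m.$$
This proves (A). It also shows that $|\sigma^t|\le2^{5-t}m$ for all $t$.

*A window preserves (B).* If $\mu_v(I)\le gm$, there is nothing to prove. Otherwise, we claim that for $t<r$,
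$$\kappa^t(I)-\sigma^t(I)+\lambda^t(I)+\chi^t(I)\ge-\zeta|\sigma^t|.\tag{3}$$
Lemma 4 leaves two cases. If $I$ contains a key of $M$, then $\lambda^t(I)\ge\lfloor\eta|\sigma^t|\rfloor\ge\sigma^t(I)-\kappa^t(I)$, since the last difference is an integer. If $I\subseteq H$, then $\chi^t(I)$ equals $\varphi^t(I)$ or $\sigma^t(I)$, and so it is at least $\sigma^t(I)-\zeta|\sigma^t|$. In both cases (3) follows.

For the last pass, we only use $\kappa^r(I)-\sigma^r(I)\ge-\eta|\sigma^r|$. Summing (2) over all passes gives
$$\sum_t\sum_w\nu_w^t(I)-\sum_t\nu_v^t(I)\le32\zeta m+2^{5-r}\eta m=\frac{gm}{2J}+\frac{gm}{3J}\le\frac{gm}J.$$
Adding up (B) over the nodes $w$ now yields (B) for $v$.

*Line 6 restores both invariants for the next block.* The new $\nu_v^1$ has size at most $m+\frac6g\cdot\frac{5gm}2=16m$, which is (A) for $i=0$.

Consider an interval that avoids $M$. Either it contains at most $gm$ elements of $\mu_v$, or it lies in a cell of $P$, where all the old $\nu_v^t$ vanish. By the old (B), it contains at most $g_jm$ elements in either case.

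The keys of $M$ in an arbitrary interval $I$ cut it into intervals of this kind. The leftmost is paid for by the term $g_jm$ in (B). Group each of the others with the key $x\in M$ to its left. Such a group contains at most
$$\mu_v(\{x\})+2gm\le\mu'_v(\{x\})+5gm/2$$
elements of $\mu_v$. By integrality, this is paid for by the copies of $x$ in the new $\nu_v^1$. So (B) holds.

*The result.* Assume $m>0$, as otherwise the result is empty. By (B), every cell of the final set $P$ contains at most $2gm<m$ elements of $\mu_v$. In particular, $P$ is nonempty, so every cell has an endpoint. Each cell contains at most $5gm/2$ elements of $\mu'_v$.

In line 7, elements of at most one cell cross each end of a given interval. The result is therefore within $5gm$ of $\mu'_v$ on every interval, and within $11gm/2\le\varepsilon m/2$ of $\mu_v$. ∎

We turn to the costs. For the next two lemmas, fix an admissible triple with $L>4J^2$. Assume that Summarize is correct and satisfies (1) on all admissible triples of smaller length. Write $s=s(L)$ and $b=b(L,\delta,\varepsilon)$. Up to the end of Lemma 10, constants hidden by $O(\cdot)$ depend on $r$, but not on $A$ or $K$.

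**Lemma 8.** *Every call made by Split or Repair is admissible and has length less than $L$. A call of length $\ell$ with slack $\delta'$ and precision $\varepsilon'$ has*
$$\text{duration}\le K\ell(s+\delta')\qquad\text{and}\qquad\text{load}\le b(\ell,\delta',\varepsilon').\tag{4}$$
*If $r$ and then $A$ are large enough, the loads of the tasks using any one level sum to at most $b$.*

*Proof.* Windows have length at most $L/2$, and $x_j<L$. Fine calls and reference calls occur only when $\delta\le1/2$, so all slacks are at most $1$. All precisions are at most $1$, and we check their lower bounds.

In Split,
$$\eta\ge\frac{\delta\sqrt\varepsilon}{6F}\ge\frac{\sqrt{\varepsilon_0}}{6F}L^{-3c}\qquad\text{and}\qquad\ell\ge\frac{\delta L}{4F}\ge\frac{L^{3/4}}{4F}.$$
Since $\sqrt{\varepsilon_0}\le1/(24F^2)$, we get $\varepsilon_0\ell^{-4c}\le4F\varepsilon_0L^{-3c}\le\eta$.

In Repair, every call has length $\ell\ge L/(4J)$. As $\varepsilon>(\delta/(15F))^4$, its precision is at least
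$$\zeta=\frac{\varepsilon}{768J}\ge\frac{L^{-4c}}{768J(15F)^4}=4J\varepsilon_0L^{-4c}\ge\varepsilon_0\ell^{-4c}.$$
Hence all calls are admissible.

The load bound in (4) holds because $b(\ell,\cdot,\varepsilon')$ is decreasing. For the duration, first suppose that $\ell\le L/2$. Using $64r=2/c$ and $1-2^{-c}\ge c/2$, we have
$$s-s(\ell)\ge\frac2c\,(1-2^{-c})\,\ell^{-c}\ge\ell^{-c},$$
so $s(\ell)+\max\{\delta',\ell^{-c}\}\le s+\delta'$. A call with $\ell>L/2$ is a reference call. It has $\ell^{-c}\le2L^{-c}\le2\delta=\delta'$ and $s(\ell)\le s$. This proves (4).

We now add up the loads, using $(1-1/\beta)^{-\beta}\le4$. In Split, a level is used by at most $8/\eta$ calls and by one broadcast of load $O(1/\eta)$. For large $A$, the total is at most $33AL^{1/4}\delta^{-\beta}\eta^{-4}$. The condition for running Split gives
$$\eta^{-4}\le(6F/\delta)^4\varepsilon^{-2}\le(2/5)^4\varepsilon^{-3}.$$
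Since $33\,(2/5)^4<1$, the total is at most $b$.

In Repair, a level is used by at most $r$ coarse calls, $r$ fine calls and $J$ reference calls. By (4), these three groups contribute at most
$$4r\,(2/J)^{1/4}(288F)^3\,b,\qquad r\,2^{-\beta}(768J)^3\,b,\qquad J\,2^{-\beta}\,24^3\,b,$$
respectively. Recall that $F=r^4$, $J=r^42^{r-2}$ and $\beta=4r$. All three coefficients of $b$ tend to $0$ as $r$ grows, so we may assume that each is at most $1/4$. The remaining tasks are $O(1)$ probes and broadcasts with $O(1/\varepsilon)$ keys each. Their total load is $O(1/\varepsilon)$, which is at most $b/4$ for large $A$. ∎

**Lemma 9.** *If $r$ is large enough, every chain in Split or Repair has $O(1/\delta)$ tasks. Its calls have total duration at most*
$$KL\Bigl(s+\delta-\frac{\delta}{2\beta}\Bigr),$$
*and its other tasks have total duration $O(\delta L)$.*

*Proof.* Give a window of length $\ell$ the budget $K\ell(s+\delta^-)$. These budgets sum to $KL(s+\delta-\delta/\beta)$. It suffices to show that the calls on a chain exceed this sum by at most $K\delta L/(2\beta)$. We use (4) and $s+1\le66r$.

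*Split.* A maximal chain follows the first pass through windows $1,\dots,j$ and takes the broadcast in window $j$. It then contains one call of the second pass in each of the windows $j,\dots,Q$. Thus it has $Q+2=O(1/\delta)$ tasks, and only window $j$ is paid for twice. The excess is at most
$$K\,\frac{2L}Q\,(s+1)\le\frac{132r}F\,K\delta L\le\frac{K\delta L}{2\beta}$$
for large $r$. The broadcast takes $O(L/Q+1/\eta)=O(\delta L+L^{3c})=O(\delta L)$ rounds.

*Repair.* There are $O(1)$ tasks altogether. A probe takes $O(\delta L+1/\varepsilon)=O(\delta L)$ rounds, because $1/\varepsilon=O(L^{4c})$ and $\delta L\ge L^{1-c}$. The same bound holds for a broadcast in line 4, which occurs only when $\delta>1/2$.

A reference call can only be the first task of a chain. If it serves checkpoint $j$, it takes at most
$$Kx_j(s+2\delta)\le K\bigl(s\,(y_j-2\delta L)+2\delta L\bigr)\le Ksy_j$$
rounds. In this case $\delta\le1/2$, and all further calls on the chain belong to windows after $j$. So the budgets of the first $j$ windows pay for the reference call.

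A chain visits the windows in increasing order. Within a block, the output of pass $t$ is used only by passes $t$ and $t+1$ and by the closing probe. Hence the pass number along a chain never decreases within a block.

Say that a call on the chain is *exceptional* if it is a fine call, or if the chain contains a later call in the same window. The output of a fine call is used only by the next pass or by the closing probe. Two calls of one window lie on a common chain only when $\delta>1/2$, and they then belong to different passes. In both cases, an exceptional call is the last call of its pass on the chain within its block. The chain therefore contains at most $Gr$ exceptional calls.

A fine call exceeds the budget of its window by at most $2K\delta\ell$. An exceptional call of the second kind takes at most $K\ell(s+1)\le2K\delta\ell(s+1)$ rounds, since $\delta>1/2$. The remaining coarse calls lie in distinct windows and are paid for by the budgets. As $\ell\le2L/J$, the excess is at most
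$$Gr\cdot2K\delta\,\frac{2L}J\,(s+1)\le\frac{264r^2}F\,K\delta L\le\frac{K\delta L}{2\beta}$$
for large $r$. ∎

**Lemma 10.** *There are constants $r$, $A$ and $K$ such that, for every admissible triple, Summarize satisfies (1) and gives each top node $v$ an $\varepsilon$-summary of $\mu_v$ with at most $3/\varepsilon$ distinct keys. If the input has total size $N$, all transmitted counts are $O(NL)$.*

*Proof.* We fix $r$ first, then $A\ge1$, then $K$, and use induction on $L$.

Line 1 of Algorithm 1 thins $L$ times with precision $\varepsilon/(2L)$, so it produces an $(\varepsilon/2)$-summary. Lemmas 6 and 7 give the same guarantee for line 2. Line 3 then produces an $\varepsilon$-summary with at most $\lceil2/\varepsilon\rceil\le3/\varepsilon$ distinct keys.

If $L\le4J^2$, admissibility gives $1/\varepsilon=O(1)$. The duration and the load are then $O(1)$, and (1) holds for large $A$ and $K$.

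Otherwise, Lemmas 5 and 8 give the load bound. By admissibility and $c\beta=1/8$,
$$b=O\bigl(AL^{3/8+12c}\bigr).$$
With $W=\lceil\delta^2L\rceil$ and $27c\le1/4$, the collision term in Lemma 5 is
$$\frac{Lb^2}W\le\frac{b^2}{\delta^2}=O\bigl(A^2L^{3/4+26c}\bigr)=O(A^2\delta L).$$
Adding $W\le2\delta^2L$ to each of the $O(1/\delta)$ tasks on a chain costs $O(\delta L)$. By Lemmas 5 and 9, the duration is at most
$$KL(s+\delta)-\frac{K\delta L}{2\beta}+O(A^2\delta L).$$
The last term does not depend on $K$, so (1) holds for large $K$.

Finally, consider the product of the input size and the length of a call. The input grows only in the coarse and fine calls of Repair. There it grows by a factor of at most $16$, by the bound on $|\sigma^t|$ in Lemma 7, while the length shrinks by a factor of at least $J/2\ge16$. The product thus never increases in the recursion, and every input has size at most $NL$. Each transmitted count is at most a constant times the input size of its call. ∎

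We can now prove the main result.

**Theorem 11.** *There is a constant $\gamma>0$ such that, in every network with $n$ nodes and diameter $D\ge2$, deterministic comparison-based algorithms compute*

1. *a $D^{-\gamma}$-summary of the keys with $O(D^\gamma)$ distinct keys, in $O(D)$ rounds; and*
2. *the key of any given rank, in $O(D\log_D n)$ rounds.*

*Every message contains $O(1)$ keys and $O(\log n)$ further bits.*

*Proof.* Let $\gamma=4c$ and $\varepsilon=h^{-\gamma}/4$. The triple $(h,1,\varepsilon)$ is admissible, and $\varepsilon\le D^{-\gamma}$ because $h\ge D/2$. By Lemma 10, Summarize$(h,1,\varepsilon)$ takes at most $66rKh=O(D)$ rounds and returns at most $12h^\gamma$ distinct keys. Its counts are $O(nh)$, so they fit into $O(\log n)$ bits. This proves the first claim.

A phase of the selection algorithm consists of this call, one count with $O(h^\gamma)$ keys, and one broadcast. It takes $O(D)$ rounds by Lemma 3. The count is exact, so the root correctly identifies the key or the cell that contains the answer. A cell contains at most a $D^{-\gamma}$ fraction of the candidates. The algorithm therefore stops after at most $1+\gamma^{-1}\log_D n=O(\log_D n)$ phases. ∎

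**Remark 12 (Several ranks).** Up to $D^{\gamma/2}$ ranks can be selected within the same bound. In each phase, keep the candidates in all cells that contain an unresolved rank. Their number still shrinks by a factor of at least $D^{\gamma/2}$.

**Remark 13 (Asynchrony).** The $\alpha$-synchronizer of Awerbuch [1] has constant overhead in time, so Theorem 11 also holds in asynchronous networks.

## 5 Conclusion

Together with the lower bound of Kuhn, Locher and Wattenhofer, our algorithm shows that comparison-based distributed selection takes $\Theta(D\log_D n)$ rounds in the worst case, with or without randomization.

The result is asymptotic. We have not optimized the constants, and they are far too large for practical use. A simpler protocol with a moderate exponent $\gamma$ would be desirable.

The lower bound concerns the worst network of a given size and diameter, and particular networks can be easier. We do not know whether $O(\log^2n/\log\log n)$ rounds are optimal on the complete binary tree. It also remains to determine how many messages a deterministic algorithm needs when its number of rounds is optimal.

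## References

[1] B. Awerbuch. Complexity of network synchronization. *Journal of the ACM*, 32(4):804–823, 1985.

[2] G. N. Frederickson. Tradeoffs for selection in distributed networks. In *Proc. 2nd ACM Symposium on Principles of Distributed Computing (PODC)*, pages 154–160, 1983.

[3] M. B. Greenwald and S. Khanna. Power-conserving computation of order-statistics over sensor networks. In *Proc. 23rd ACM Symposium on Principles of Database Systems (PODS)*, pages 275–285, 2004.

[4] F. Kuhn, T. Locher, and R. Wattenhofer. Distributed selection: a missing piece of data aggregation. *Communications of the ACM*, 51(9):93–99, 2008.

[5] F. Kuhn, T. Locher, and R. Wattenhofer. Tight bounds for distributed selection. In *Proc. 19th ACM Symposium on Parallelism in Algorithms and Architectures (SPAA)*, pages 145–153, 2007.

[6] F. T. Leighton, B. M. Maggs, and S. B. Rao. Packet routing and job-shop scheduling in O(congestion + dilation) steps. *Combinatorica*, 14(2):167–186, 1994.

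[7] J. I. Munro and M. S. Paterson. Selection and sorting with limited storage. *Theoretical Computer Science*, 12(3):315–323, 1980.

[8] B. Patt-Shamir. A note on efficient aggregate queries in sensor networks. *Theoretical Computer Science*, 370:254–264, 2007.

[9] D. Peleg. Time-optimal leader election in general networks. *Journal of Parallel and Distributed Computing*, 8(1):96–99, 1990.

[10] D. Peleg. *Distributed Computing: A Locality-Sensitive Approach*. SIAM, 2000.
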